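# A short proof of the sharp Hölder conditions for local times of anisotropic Gaussian fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Xiao proved sharp local and uniform Hölder conditions for the maximum local time of a strongly locally nondeterministic anisotropic Gaussian field. Their proof uses Voronoi partitions, Besicovitch's covering theorem and chaining. We give a short proof that uses none of these. It bounds the moments of the maximum local time directly, on arbitrary Borel sets, and needs only one of their two hypotheses. We also reprove their theorem on level sets of the stochastic heat equation, in the two-sided form that they conjectured.

## 1. Results and earlier work

Let $T\subset\mathbb R^N$ be a bounded rectangle with nonempty interior. Let $X=(X_1,\dots,X_d)$ have i.i.d. components, each a copy of a centered Gaussian field $Y$ that is continuous on $\overline T$. Fix $H\in(0,1)^N$ and put
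$$\rho(s,t)=\sum_{j=1}^N|s_j-t_j|^{H_j},\qquad Q=\sum_{j=1}^N\frac1{H_j},\qquad \theta=\frac dQ .$$
The closed $\rho$-ball $B(t,r)$ has Lebesgue measure $|B(t,r)|=v_0r^Q$. We assume *strong local nondeterminism*: for some $c_0>0$, all $t\in T$ and all finite nonempty $F\subset T$,
$$\operatorname{Var}\big(Y(t)\mid Y(s),\,s\in F\big)\ge c_0\,\rho\big(t,F\cup\{0\}\big)^2. \tag{SLND}$$
This is condition (A2) of Lee and Xiao [LX]. They also assume (A1), namely $\mathbb E(Y(t)-Y(s))^2\asymp\rho(s,t)^2$. We do not.

For Borel $S\subset T$, let $\mu_S(A)=|\{t\in S:X(t)\in A\}|$. The local time $L(\cdot,S)$ is the density of $\mu_S$. We write $L(x,B)$ for $L(x,B\cap T)$, and set
$$L^*(B)=\sup_{x\in\mathbb R^d} L(x,B),\qquad \varphi(r)=r^{Q-d}(\log\log\tfrac1r)^\theta,\qquad \Phi(r)=r^{Q-d}(\log\tfrac1r)^\theta .$$

**Theorem 1.** *Assume (SLND) and $d<Q$. Then $X$ has a jointly continuous local time on $T$, and the following hold with a constant $C=C(N,H,d,c_0)$.*

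*(a) For every Borel $S\subset T$ and $p\ge1$,*
$$\mathbb E\,\|L(\cdot,S)\|_\infty^p\le\big(Cp^\theta|S|^{1-\theta}\big)^p .$$

*(b) For every $t\in T$, almost surely* $\displaystyle\limsup_{r\to0}\frac{L^*(B(t,r))}{\varphi(r)}\le C$.

*(c) Almost surely* $\displaystyle\limsup_{r\to0}\,\sup_{t\in T}\frac{L^*(B(t,r))}{\Phi(r)}\le C$.

Parts (b) and (c) are the main theorem of [LX] (Theorem 3.2 there).

### Earlier work

Such Hölder conditions were proved by Kesten [K] and Perkins [Pe] for Brownian motion, and by Ehm [E] for stable sheets. Xiao [X97] treated Gaussian fields with stationary increments; see also [BMX]. Joint continuity under (A1) and (A2) is in [X09]. Lee and Xiao found a gap in [X97] for $N\ge2$, concerning products of nearest-neighbour distances, and repaired it.

Theirs is the simplest proof of (b) and (c) in this generality that I know of. It has four stages:

1. A distance integral is estimated using the star shape of anisotropic Voronoi cells.
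2. Moments of $L(x,S)-L(y,S)$ are estimated by a nearest-neighbour count based on Besicovitch's theorem.
3. The estimates are repeated at the random levels $x+X(a)$.
4. The supremum over $x$ is reached by chaining, together with a tail bound for the oscillation of $X$.

Recent one-parameter work [SSV, HTV] also proceeds through pointwise, increment and shifted moment estimates.

### What is new

We truncate distances at the typical spacing of $n$ points in $S$, so that stage 1 becomes a union bound. The nearest neighbour of a point has either a smaller or a larger label, so the count in stage 2 becomes the inequality $\max(w,w')\le ww'$ for $w,w'\ge1$. Stages 3 and 4 are replaced by one application of Hölder's inequality, which bounds the supremum by the $L^p(\mathbb R^d)$ norm of a small fractional derivative. This also yields part (a) and removes (A1).

The Fourier method is due to Berman [B] and Pitt [Pi]. The use of conditional variances to bound weighted Gaussian integrals follows Cuzick and DuPreez [CD]. Bounding a supremum by a Sobolev-type norm is classical [GRR], and $L^2$-Sobolev norms of local times appear, for example, in [BHK].

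Section 2 is the complete proof of Theorem 1. Section 3 derives the other general theorems of [LX]. Section 4 proves their Theorem 5.3 on the heat equation, together with the conjecture in their Remark 5.4.

## 2. Proof of Theorem 1

In this section $C$ depends only on $N,H,d,c_0$, while $C_T$ may also depend on $T$. Fix $\kappa\in(0,1]$ so small that
$$b:=d(1+2\kappa)<Q.$$
Given a Borel set $S\subset T$ with $|S|>0$ and an integer $n\ge1$, put
$$\varepsilon=(|S|/n)^{1/Q},\qquad h=\varepsilon/\sqrt n,\qquad\text{so that}\qquad |S|\varepsilon^{-d}=n^\theta|S|^{1-\theta}.$$

### 2.1. One integral

For $a,t^1,\dots,t^n\in T$, let $\Sigma$ be the covariance matrix of the variables $Z_j=Y(t^j)-Y(a)$, $1\le j\le n$. Define
$$I(a,t^1,\dots,t^n)=\int_{\mathbb R^n}\prod_{j=1}^n(1+h|y_j|)^\kappa\,e^{-y^{\mathsf T}\Sigma y/2}\,dy .$$

**Lemma 2.** *For every $a\in T$,* $\displaystyle\int_{S^n}I^d\,dt^1\cdots dt^n\le(C|S|\varepsilon^{-d})^n$.

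*Proof.* Let $w(t,F)=\max\{1,\varepsilon/\rho(t,F)\}$. If $F$ has at most $n+1$ points, then
$$\int_Sw(t,F)^b\,dt\le|S|+(n+1)\int_{B(0,\varepsilon)}\Big(\frac{\varepsilon}{\rho(t,0)}\Big)^bdt=|S|+(n+1)\frac{Qv_0}{Q-b}\,\varepsilon^Q\le C|S| .$$
Put
$$w_j^-=w\big(t^j,\{0,a,t^1,\dots,t^{j-1}\}\big),\qquad w_j^+=w\big(t^j,\{0,a,t^{j+1},\dots,t^n\}\big),$$
and $W_\pm=\prod_jw_j^\pm$. Integrate $W_-^b$ starting with $t^n$, and $W_+^b$ starting with $t^1$. This gives
$$\int_{S^n}W_\pm^b\,dt^1\cdots dt^n\le(C|S|)^n. \tag{1}$$

We may assume that the $t^j$ are distinct and differ from $0$ and $a$. For any set of indices $J$ not containing $j$, (SLND) gives
$$\operatorname{Var}(Z_j\mid Z_i,\,i\in J)\ge\operatorname{Var}\big(Y(t^j)\mid Y(a),Y(t^i),\,i\in J\big)\ge\frac{c_0\,\varepsilon^2}{w\big(t^j,\{0,a\}\cup\{t^i:i\in J\}\big)^2}. \tag{2}$$
Recall that $\det\Sigma=\prod_j\operatorname{Var}(Z_j\mid Z_i,\,i<j)$ and $(\Sigma^{-1})_{jj}=1/\operatorname{Var}(Z_j\mid Z_i,\,i\ne j)$. Hence
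$$(\det\Sigma)^{-1/2}\le(C/\varepsilon)^nW_-,\qquad \varepsilon\sqrt{(\Sigma^{-1})_{jj}}\le C\max(w_j^-,w_j^+)\le Cw_j^-w_j^+ .$$

Let $U$ be a centered Gaussian vector with covariance $\Sigma^{-1}$. A standard normal variable has $L^n(\mathbb P)$ norm at most $\sqrt n$. So $1+h|U_j|$ has $L^n(\mathbb P)$ norm at most $Cw_j^-w_j^+$. By the inequalities of Jensen and Hölder,
$$I=\frac{(2\pi)^{n/2}}{\sqrt{\det\Sigma}}\;\mathbb E\prod_{j=1}^n(1+h|U_j|)^\kappa\le(C/\varepsilon)^n\,W_-\,(W_-W_+)^\kappa .$$
Thus $I^d\le(C/\varepsilon)^{nd}(W_-^b+W_+^b)$, and (1) finishes the proof. ∎

### 2.2. The supremum over all levels

Let $\gamma=\kappa/2$, let $p\ge2/\gamma$ be an even integer, and take $n=p-1$. We write $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$.

Consider the product of Gamma densities
$$G(x)=\prod_{l=1}^d\frac{x_l^{\gamma-1}e^{-x_l}}{\Gamma(\gamma)}\mathbf 1_{\{x_l>0\}}.$$
Its $L^q$ norms are bounded for $1\le q\le2/(2-\gamma)$, a range that contains $q=p/(p-1)$. The rescaled density $G_h=h^{-d}G(\cdot/h)$ has Fourier transform $1/\chi$, where
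$$\chi(\xi)=\prod_{l=1}^d(1+ih\xi_l)^\gamma .$$
So a real Schwartz function $f$ equals $G_h*F$, where $F$ is the real Schwartz function with $\hat F=\chi\hat f$. Hölder's inequality and Fourier inversion give
$$\|f\|_\infty^p\le C^ph^{-d}\int_{\mathbb R^d}F^p\,dx=\frac{C^ph^{-d}}{(2\pi)^{nd}}\int_{\mathbb R^{nd}}\prod_{j=0}^n\chi(\xi^j)\hat f(\xi^j)\,d\xi^1\cdots d\xi^n, \tag{3}$$
where $\xi^0=-(\xi^1+\dots+\xi^n)$.

Apply (3) to $f=\psi*\mu_S$, with $\psi$ a real Schwartz function. Writing $y^l=(\xi_l^1,\dots,\xi_l^n)$ and $dt=dt^1\cdots dt^n$, we have
$$\mathbb E\prod_{j=0}^n\hat\mu_S(\xi^j)=\int_{S^{n+1}}\mathbb E\,e^{-i\sum_{j=1}^n\xi^j\cdot(X(t^j)-X(a))}\,da\,dt=\int_{S^{n+1}}\prod_{l=1}^de^{-(y^l)^{\mathsf T}\Sigma y^l/2}\,da\,dt .$$
Since $1+h|\xi_l^0|\le\prod_{j=1}^n(1+h|\xi_l^j|)$, we also have
$$\prod_{j=0}^n|\chi(\xi^j)|\le\prod_{l=1}^d\prod_{j=1}^n(1+h|\xi_l^j|)^\kappa .$$
Take expectations in (3). Fubini's theorem applies because $\chi\hat\psi$ is a Schwartz function and $|\hat\mu_S|\le|S|$. The last two displays and Lemma 2 give
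$$\mathbb E\|\psi*\mu_S\|_\infty^p\le C^ph^{-d}\|\hat\psi\|_\infty^p\int_{S^{n+1}}I^d\,da\,dt\le\big(C\|\hat\psi\|_\infty\,p^\theta|S|^{1-\theta}\big)^p. \tag{4}$$
In the last step we used $h^{-d}=n^{d/2}\varepsilon^{-d}\le C^p\varepsilon^{-d}$.

Let $g_\delta$ be the $N(0,\delta\,\mathrm{Id})$ density on $\mathbb R^d$. Take $\psi=g_\delta-g_{\delta'}$ and keep the factor $\prod_j|\hat\psi(\xi^j)|$ inside the integral just estimated. This factor is bounded and tends to $0$ pointwise as $\delta,\delta'\to0$. By dominated convergence, $g_\delta*\mu_S$ is Cauchy in $L^p(\Omega;C_0(\mathbb R^d))$. Since $g_\delta*\mu_S\to\mu_S$ weakly, the limit $\ell_S$ is almost surely a continuous density of $\mu_S$.

Now (4) with $\psi=g_\delta$ proves (a) for even $p\ge2/\gamma$. Jensen's inequality extends it to all $p\ge1$. The case $|S|=0$ is trivial.

### 2.3. Joint continuity

For $s\in\overline T$, let $T_s=\{t\in T:t_j\le s_j\text{ for all }j\}$. Almost surely $|\ell_{T_s}-\ell_{T_{s'}}|\le\ell_{T_s\triangle T_{s'}}$, and $|T_s\triangle T_{s'}|\le C_T|s-s'|$. By (a) and Kolmogorov's criterion, $s\mapsto\ell_{T_s}\in C_0(\mathbb R^d)$ has a continuous modification. By continuity, this modification is almost surely a density of $\mu_{T_s}$ for all $s$ at once.

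Its increment over a rectangle $R$ is a continuous density of $\mu_R$, hence nonnegative. So for each $x$, the function $s\mapsto\ell_{T_s}(x)$ is the distribution function of a measure $L(x,\cdot)$. This is the jointly continuous local time.

For rectangles we have $L^*(R)=\|L(\cdot,R)\|_\infty$. Also $L(\cdot,R)$ vanishes off $X(\overline R)$, so $L(x,\cdot)$ is carried by $X^{-1}(x)$.

### 2.4. The Hölder conditions

By (a) and Markov's inequality, every rectangle $R\subset T$ satisfies
$$\mathbb P\big(L^*(R)>eCp^\theta|R|^{1-\theta}\big)\le e^{-p},\qquad p\ge1. \tag{5}$$
The rectangle $R(t,r)=T\cap\prod_j[t_j-r^{1/H_j},t_j+r^{1/H_j}]$ contains $B(t,r)\cap T$ and has measure at most $2^Nr^Q$.

For (b), apply (5) to $R(t,2^{-k})$ with $p=2\log k$. By the Borel–Cantelli lemma, almost surely $L^*(R(t,2^{-k}))\le C\varphi(2^{-k})$ for all large $k$.

For (c), let $\mathcal N_k$ be a maximal $2^{-k}$-separated subset of $(T,\rho)$. Comparing volumes gives $\#\mathcal N_k\le C_T2^{kQ}$. Apply (5) with $p=Qk$ to the rectangles $R(s,2^{1-k})$, $s\in\mathcal N_k$. Since $\sum_k(2/e)^{Qk}<\infty$, almost surely all of them satisfy $L^*\le C\Phi(2^{-k})$ for all large $k$. Each set $B(t,2^{-k})\cap T$ with $t\in T$ lies in one of them.

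In both cases, monotonicity of $L^*$ handles $2^{-k-1}<r\le2^{-k}$. This proves Theorem 1. ∎

**Remark.** Increment estimates were not needed, but the same computation gives them. Take $\gamma=\kappa/4$, $0<\eta\le\kappa/4$ and $\psi=g_\delta(\cdot+y)-g_\delta$. Then $|\hat\psi(\xi)|\le2(|y|/h)^\eta\prod_l(1+h|\xi_l|)^\eta$, and the proof of (4) yields
$$\mathbb E\|L(\cdot+y,S)-L(\cdot,S)\|_\infty^p\le\big(C|y|^\eta\,p^{(d+\eta)/Q+\eta/2}\,|S|^{1-(d+\eta)/Q}\big)^p .$$

## 3. Oscillations and level sets

For small $r$ and every $t\in T$, the rectangle $T$ contains one orthant of $B(t,r)$. Hence
$$|B(t,r)\cap T|\ge2^{-N}v_0r^Q. \tag{6}$$

**Corollary 3** ([LX, Theorem 3.3]). *Assume (SLND), with any $d$. There is $c>0$ such that, for each $t\in T$, almost surely*
$$\liminf_{r\to0}\sup_{s\in B(t,r)\cap T}\frac{|X(s)-X(t)|}{r(\log\log\frac1r)^{-1/Q}}\ge c .$$
*Moreover, almost surely*
$$\liminf_{r\to0}\inf_{t\in T}\sup_{s\in B(t,r)\cap T}\frac{|X(s)-X(t)|}{r(\log\frac1r)^{-1/Q}}\ge c .$$

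*Proof.* It suffices to treat one component, so let $d=1<Q$. For $B=B(t,r)\cap T$,
$$|B|=\int L(x,B)\,dx\le2L^*(B)\sup_{s\in B}|X(s)-X(t)|.$$
Now use (6) and Theorem 1. ∎

Let $\mathcal H^\varphi(E)$ be the limit as $\delta\to0$ of $\inf\sum_i\varphi(2r_i)$, where the infimum is over covers of $E$ by $\rho$-balls of radii $r_i\le\delta$.

**Proposition 4** ([LX, Theorems 3.1 and 4.1]). *Assume (SLND) and $d<Q$. There is $C$ such that, for each $x\in\mathbb R^d$, almost surely*
$$\limsup_{r\to0}\frac{L(x,B(t,r))}{\varphi(r)}\le C\quad\text{for }L(x,\cdot)\text{-almost every }t,$$
*and $L(x,T)\le2C\,\mathcal H^\varphi(X^{-1}(x)\cap T)$.*

*Proof.* The measure $\nu(da)=(\operatorname{Var}Y(a))^{-d/2}da$ is finite on $T$, by (SLND) with $F$ a fixed singleton. Let $S\subset T$ be a rectangle, and use the notation of Lemma 2. By the second inequality in (2), the density of $(X(a),X(t^1),\dots,X(t^n))$ is at most
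$$(\operatorname{Var}Y(a))^{-d/2}(C/\varepsilon)^{nd}W_-^d.$$
We have $W_-^d\le W_-^b$ and $L(x,S)=\lim_{\delta\to0}g_\delta*\mu_S(x)$. So Fatou's lemma and (1) give
$$\mathbb E\,L(x,S)^{n+1}\le\nu(S)\big(C_1n^\theta|S|^{1-\theta}\big)^n .$$

Take $n=\lceil2\log k\rceil$. Call a rectangle $R=R(s,2^{1-k})$, $s\in\mathcal N_k$, *heavy* if $L(x,R)>eC_1n^\theta|R|^{1-\theta}$. Since $\mathcal N_k$ is separated, these rectangles have overlap bounded independently of $k$. Therefore
$$\mathbb E\sum_{R\text{ heavy}}L(x,R)\le e^{-n}\sum_R\nu(R)\le C\nu(T)k^{-2}.$$
So almost surely, $L(x,\cdot)$-almost every $t$ lies in a heavy rectangle for only finitely many $k$. The first claim follows as in Section 2.4.

The second claim is the usual mass distribution argument. Let $E_i$ be the set of $t\in X^{-1}(x)\cap T$ with $L(x,B(t,r))\le2C\varphi(r)$ for all $r\le1/i$. A ball of radius $r\le1/(2i)$ that meets $E_i$ has $L(x,\cdot)$-mass at most $2C\varphi(2r)$. Hence $L(x,E_i)\le2C\mathcal H^\varphi(X^{-1}(x)\cap T)$. Let $i\to\infty$. ∎

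## 4. The stochastic heat equation

Let $u=(u_1,\dots,u_d)$ solve
$$\partial_\tau u_j=\Delta u_j+\dot W_j\quad\text{on }(0,\infty)\times\mathbb R^m,\qquad u_j(0,\cdot)=0.$$
The noises are independent, Gaussian and white in time. Either they have spatial covariance $|y-y'|^{-\beta}$ with $0<\beta<\min(2,m)$, or they are white in space and $m=\beta=1$.

Put $\alpha=1-\beta/2$, $N=1+m$ and $H=(\alpha/2,\alpha,\dots,\alpha)$, so that $Q=(2+m)/\alpha$. The metric used in [LX, Section 5] is equivalent to $\rho$. Let $T\subset(0,\infty)\times\mathbb R^m$ be a compact rectangle with nonempty interior. Constants may now depend on $T$.

**Theorem 5.** *If $d<Q$, there is $C$ such that, for every $z\in\mathbb R^d$, almost surely*
$$C^{-1}L(z,T)\le\mathcal H^\varphi\big(u^{-1}(z)\cap T\big)\le C\,L(z,T).$$

Lee and Xiao proved the lower bound and finiteness, and conjectured this upper bound. For fractional Brownian motion, Baraka and Mountford [BM] showed that the Hausdorff measure of the zero set is a constant multiple of the local time.

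Like [X97, LX], we use Talagrand's covering by balls of small oscillation [T]. The simplification is to integrate over the level, as in Eilenberg's coarea inequality, and return to a fixed level only at the end.

We use two standard facts about general Gaussian processes. Write $\operatorname{osc}(V,B)$ for the diameter of $V(B\cap T)$. Let $B=B(t,r)$, and let $V$ be a continuous centered Gaussian field on $B\cap T$ with $d$ i.i.d. components. Suppose that
$$\|V_1(s)-V_1(s')\|_{L^2}\le A\,(\rho(s,s')/r)^\zeta\quad\text{for some }0<\zeta\le1 .$$
For $0<x\le1$, the covering numbers in the canonical metric at radius $Ax$ are then at most $Cx^{-Q/\zeta}$. Consequently:

- **(G1)** $\mathbb E\operatorname{osc}(V,B)^q\le C_{q,\zeta}A^q$ for $q\ge1$. This is Dudley's entropy bound [LT, Chapter 11].
- **(G2)** If $\zeta=1$, then $\mathbb P(\operatorname{osc}(V,B)\le Ax)\ge\exp(-Cx^{-Q})$ for $0<x\le1$. This is Talagrand's small ball bound [T, Lemma 2.2]; see also [L, p. 257].

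We work in the spatial Fourier variable. A component of $u$ can be written as $Y(t)=\mathcal W(K_t)$, where for $t=(\tau,y)$
$$K_t(\sigma,\xi)=e^{-i\xi\cdot y-(\tau-\sigma)|\xi|^2}\mathbf 1_{\{\sigma<\tau\}}.$$
Here $\mathcal W$ is an isonormal process on the real Hilbert space of functions $k\in L^2\big((0,\infty)\times\mathbb R^m,\ c_\beta|\xi|^{\beta-m}d\sigma\,d\xi\big)$ with $k(\sigma,-\xi)=\overline{k(\sigma,\xi)}$.

**Lemma 6.** *The field $u$ satisfies (SLND) on $T$. Moreover $u=V+Z$ on $T$, where $Z$ is a nondegenerate Gaussian vector in $\mathbb R^d$ independent of the field $V$.*

*Proof.* We use test functions, as in [LX, Proposition 5.1]. For real $f\in C_c^\infty((0,\infty)\times\mathbb R^m)$ with spatial Fourier transform $\hat f$, put
$$Z_f=c_\beta^{-1}(2\pi)^{-m}\,\mathcal W\big(|\xi|^{m-\beta}(\partial_\sigma+|\xi|^2)\hat f\,\big).$$
We have $\int_0^\tau e^{-(\tau-\sigma)|\xi|^2}(\partial_\sigma+|\xi|^2)\hat f\,d\sigma=\hat f(\tau,\xi)$. Therefore
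$$\mathbb E[Z_fY(t)]=f(t),\qquad \mathbb EZ_f^2=C\iint\big|(\partial_\sigma+|\xi|^2)\hat f\big|^2|\xi|^{m-\beta}\,d\xi\,d\sigma<\infty .$$

Fix a smooth $f_0$ supported in $B(0,r_0)$ with $f_0(0)=1$. Let $t=(\tau,y)\in T$, and let $F\subset T$ be finite and nonempty with $r=\rho(t,F)>0$. Take
$$f(\sigma,x)=f_0\big((\sigma-\tau)/r^{2/\alpha},\ (x-y)/r^{1/\alpha}\big).$$
If $r_0<1$ is small enough, depending only on $T$, then $f$ is supported in positive times and vanishes on $F$. Scaling gives $\mathbb EZ_f^2=Cr^{(\beta-2)/\alpha}=Cr^{-2}$. For any real coefficients $a_s$,
$$1=\mathbb E\Big[Z_f\Big(Y(t)-\sum_{s\in F}a_sY(s)\Big)\Big]\le\frac Cr\,\Big\|Y(t)-\sum_{s\in F}a_sY(s)\Big\|_{L^2}.$$
This proves (SLND).

Next take $f=1$ on $T$ and $Z_1=Z_f/\mathbb EZ_f^2$. Then $\mathbb E[Z_1(Y(t)-Z_1)]=0$ for all $t\in T$, so $Z_1$ is independent of $Y-Z_1$ on $T$. Do this in each component. ∎

The next lemma is a version of the estimate in [T, Proposition 4.1] and [DMX, Proposition 2.3]. The proof uses their decomposition into frequency bands.

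**Lemma 7.** *There is $K$ such that, for all large integers $M$ and all $t\in T$, with $r_i=e^{-2iM}$,*
$$\mathbb P\Big(\operatorname{osc}(u,B(t,3r_i))>Kr_i(\log M)^{-1/Q}\text{ for all }1\le i\le M\Big)\le2e^{-\sqrt M}.$$

*Proof.* For Borel $D\subset(0,\infty)$, define $u^D$ by replacing $K_t$ with $K_t\mathbf 1_D(|\xi|^\alpha)$. Disjoint sets $D$ give independent fields. For $s=(\tau,y)$, $s'=(\tau',y')$ and $\varrho=\rho(s,s')$,
$$\int_{-\infty}^\infty|K_s-K_{s'}|^2d\sigma=\frac{1-e^{-|\tau-\tau'||\xi|^2}\cos(\xi\cdot(y-y'))}{|\xi|^2}\le C\,\frac{\min(1,\varrho^{2/\alpha}|\xi|^2)}{|\xi|^2}.$$
Substituting $\lambda=|\xi|^\alpha$ gives
$$\mathbb E|u^D(s)-u^D(s')|^2\le C\int_D\min\big(1,(\varrho\lambda)^{2/\alpha}\big)\lambda^{-3}\,d\lambda\le C\varrho^2. \tag{7}$$
In particular, $u^D$ has a continuous version.

The bands $D_i=[e^{-M}/r_i,\,e^M/r_i)$ are disjoint. By (7) and (G2), there is $K$ such that for large $M$ each event
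$$\operatorname{osc}(u^{D_i},B(t,3r_i))\le(K-1)r_i(\log M)^{-1/Q}$$
has probability at least $M^{-1/2}$. By independence, the probability that none of these $M$ events occurs is at most $e^{-\sqrt M}$.

Fix $\eta\in(0,1)$ with $1+\eta\le1/\alpha$, and apply (7) to the complement of $D_i$. Bound the minimum by $(\varrho\lambda)^{2+2\eta}$ below $D_i$ and by $(\varrho\lambda)^{2-2\eta}$ above it. On $B(t,3r_i)\cap T$, the increments of $u-u^{D_i}$ then have $L^2$ norm at most $Ce^{-\eta M}r_i(\varrho/r_i)^{1-\eta}$. By (G1) and Markov's inequality, the probability that
$$\operatorname{osc}(u-u^{D_i},B(t,3r_i))>r_i(\log M)^{-1/Q}\quad\text{for some }i\le M$$
is at most $CM(\log M)^{1/Q}e^{-\eta M}$. For large $M$ this is less than $e^{-\sqrt M}$. ∎

*Proof of Theorem 5.* By Lemma 6, Theorem 1 and Proposition 4 apply to $u$. This gives the lower bound.

**Step 1: almost every level.** For large $M$, fix an $r_M$-net of $T$ with at most $Cr_M^{-Q}$ points. Call a net point $t$ *good* if there is $r(t)\in\{r_1,\dots,r_M\}$ with
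$$\operatorname{osc}(u,B(t,3r(t)))\le Kr(t)(\log M)^{-1/Q},$$
and *bad* otherwise. Among the balls $B(t,r(t))$ with $t$ good, choose a disjoint subfamily greedily, in order of decreasing radius. The triples of the chosen balls, together with the balls $B(t,r_M)$ for bad $t$, form a cover $\mathcal C_M$ of $T$. Set
$$\Psi_M(z)=\sum_{B\in\mathcal C_M}\varphi(2\operatorname{rad}B)\,\mathbf 1_{\{z\in u(B\cap T)\}}.$$
The radii tend to $0$, so for every $z$,
$$\mathcal H^\varphi(u^{-1}(z)\cap T)\le\Psi(z):=\liminf_{M\to\infty}\Psi_M(z).$$

Note that $|u(B\cap T)|\le C\operatorname{osc}(u,B)^d$ and $\log\log(1/r_i)\le3\log M$. Let $e_M$ be the contribution of the bad balls to $\int\Psi_M\,dz$. By the Cauchy–Schwarz inequality, (G1) and Lemma 7,
$$\mathbb E\,e_M\le Cr_M^{-Q}\varphi(2r_M)\,r_M^d\,e^{-\sqrt M/2}\le C(\log M)^\theta e^{-\sqrt M/2}.$$
This is summable, so $e_M\to0$ almost surely.

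Let $J\subset\mathbb R^d$ be compact, and let $J_M$ be its closed $Ke^{-2M}$-neighbourhood. By (6), the triple of a chosen ball $B=B(t,r)$ contributes to $\int_J\Psi_M\,dz$ at most
$$C\varphi(6r)\,r^d(\log M)^{-\theta}\le Cr^Q\le C|B\cap T|.$$
It contributes nothing unless $u(B\cap T)\subset J_M$. The chosen balls are disjoint, so
$$\int_J\Psi_M\,dz\le C\mu_T(J_M)+e_M .$$
By Fatou's lemma, on the event $\{e_M\to0\}$ every compact $J$ satisfies
$$\int_J\Psi\,dz\le C\mu_T(J)=C\int_JL(z,T)\,dz .$$
Hence almost surely
$$\mathcal H^\varphi(u^{-1}(z)\cap T)\le C\,L(z,T)\quad\text{for almost every }z. \tag{8}$$

**Step 2: every fixed level.** With $C$ as in (8), let
$$\mathcal E=\Big\{f\in C(T;\mathbb R^d):\ \mathcal H^\varphi(f^{-1}(0))>C\liminf_{j\to\infty}\int_Tg_{1/j}(f(t))\,dt\Big\}.$$
This set is Borel. Indeed, $\varphi$ is continuous, so $\mathcal H^\varphi$ can be defined with open balls. By compactness, an open cover of $f^{-1}(0)$ also covers the zero set of every function close enough to $f$. So $f\mapsto\mathcal H^\varphi(f^{-1}(0))$ is a limit of upper semicontinuous functions.

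Since $L(\cdot,T)$ is continuous, $u-z\in\mathcal E$ exactly when the upper bound fails at level $z$. Write $u=V+Z$ as in Lemma 6. By (8) and the invariance of Lebesgue measure, the set $\{y\in\mathbb R^d:V+y\in\mathcal E\}$ is almost surely null. For fixed $z$, the vector $Z-z$ has a density and is independent of $V$. Conditioning on $V$ gives
$$\mathbb P(u-z\in\mathcal E)=\mathbb P\big(V+(Z-z)\in\mathcal E\big)=0. \qquad ∎$$
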